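\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Change of variable with It\^o term: a short proof]
{A short proof of the change of variable formula with It\^o correction term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the solution to the stochastic heat equation, observed at a fixed
point in space. Burdzy and Swanson proved that midpoint Riemann sums with
respect to $F$ converge in law in the Skorokhod space, and that the limit obeys
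a change of variable formula whose correction term is an It\^o integral against
an independent Brownian motion. We give a short, self-contained proof. It rests
on one maximal inequality, obtained by integration by parts in finite
dimensions. The proof needs six spatial derivatives instead of nine, and it
allows $F$ to be perturbed by any independent continuous process of locally
bounded variation, as Burdzy and Swanson had conjectured.
\end{abstract}

\maketitle

\section{Introduction}

For Brownian motion, evaluating the integrand at the midpoint of each time step
removes the correction term from It\^o's formula. Burdzy and Swanson \cite{BS}
showed that for certain processes of quartic variation a correction term
remains, and that it is an It\^o integral against a new Brownian motion. The
purpose of this paper is to give a short proof of their theorem; see
\eqref{main} and Theorem~\ref{T:main}.

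Let $u$ solve $\partial_tu=\frac12\partial_x^2u+\dot W$ on $\R\times[0,\infty)$
with zero initial data, where $\dot W$ is space--time white noise. Fix $x$ and
put $F(t)=u(x,t)$. We use only that $F$ is a continuous centered Gaussian
process with covariance
\begin{equation}\label{rho}
\rho(s,t)=(2\pi)^{-1/2}\bigl(\sqrt{s+t}-\sqrt{|s-t|}\,\bigr).
\end{equation}
The integrator is $X=cF+\xi$, where $c\in\R$ and
\begin{equation}\label{xi}
\text{$\xi$ is independent of $F$, continuous, and of locally bounded variation.}
\end{equation}
The function $g(x,t)$ is assumed to satisfy
\begin{equation}\label{g}
\begin{gathered}
\text{$\partial_x^rg$ exists and is continuous on $\R\times[0,\infty)$ for $0\le r\le6$,}\\
\text{$\partial_tg$ exists and is continuous on $\R\times(0,\infty)$,}\\
\int_0^T\sup_{|x|\le L}|\partial_tg(x,s)|\,ds<\infty\quad\text{for all $L,T>0$.}
\end{gathered}
\end{equation}
We write $g'$, $g''$ and $g^{(r)}$ for derivatives in $x$.

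For a positive integer $n$, put $t_j=j/n$, and write
$\Delta V_j=V(t_j)-V(t_{j-1})$ for any process $V$. The midpoint sums and the
normalized alternating quadratic variation of $F$ are
\begin{align*}
I_n^X(g',t)&=\sum_{k=1}^{\lfloor nt/2\rfloor}
g'(X(t_{2k-1}),t_{2k-1})\bigl(X(t_{2k})-X(t_{2k-2})\bigr),\\
B_n(t)&=\frac1\kappa\sum_{k=1}^{\lfloor nt/2\rfloor}
\bigl(\Delta F_{2k}^2-\Delta F_{2k-1}^2\bigr),
\end{align*}
with the constant $\kappa$ given in \eqref{kappa}. Ordinary calculus would
predict that $I_n^X(g',t)$ tends to
\[
\Phi(t)=g(X(t),t)-g(X(0),0)-\int_0^t\partial_tg(X(s),s)\,ds.
\]
We shall prove instead that
\begin{equation}\label{main}
\bigl(F,\xi,B_n,I_n^X(g',\cdot)\bigr)\to
\Bigl(F,\xi,B,\ \Phi-\frac{\kappa c^2}2\int_0^\cdot g''(X(s),s)\,dB(s)\Bigr)
\end{equation}
in law in the Skorokhod space $D_{\R^4}[0,\infty)$, where $B$ is a standard
Brownian motion independent of $(F,\xi)$.

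This contains the main result of \cite{BS} (Theorem 6.2 and Corollary 6.4
there). That result asks for nine continuous spatial derivatives, and for
$\partial_t\partial_x^rg$, $r\le4$, to be continuous for $t>0$ and locally
bounded up to $t=0$. It also asks that $\xi$ be $C^1$ on $(0,\infty)$ with
$\xi'$ bounded near zero. The sufficiency of bounded variation is conjectured
in the introduction of \cite{BS}.

The idea of the proof is as follows. Let $Y_k$ and $Z_k$ be the half-sum and the
half-difference of $\Delta F_{2k}$ and $\Delta F_{2k-1}$. The error of the
midpoint rule on the $k$th step is essentially a function of $F(t_{2k-1})$,
$Z_k$ and $Y_k$. It is \emph{odd} in $Y_k$, and $Y_k$ is nearly uncorrelated with
the other two variables. A single Gaussian integration by parts in the direction
of $Y_k$ therefore turns every term of its Taylor expansion into a divergence,
up to a negligible error. Sums of these divergences satisfy a maximal inequality
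of the kind one would have for a martingale. This inequality removes the third
and fourth order terms, lets us freeze the coefficient of the second order term,
and gives the relative compactness of $\{B_n\}$. Since the estimates are uniform
in time, the Riemann sums need no compactness argument of their own.

Let us compare this with earlier proofs. In \cite{BS}, the third and fourth
order sums are split into parts whose nonzero limits are computed and seen to
cancel. The second order sum is treated by high order expansions of Gaussian
expectations, a martingale approximation and a theorem of Kurtz and Protter. The
convergence of $B_n$ is taken from Swanson \cite{S}; here we prove it as well.
Nourdin and R\'eveillac \cite{NR} independently obtained the formula at a fixed
time for fractional Brownian motion with Hurst parameter $1/4$, using Malliavin
calculus to derive a differential equation for a conditional characteristic
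function. The work closest to ours is that of Harnett and Nualart \cite{HN}.
They prove functional convergence for time-independent $g\in C^9$ under a growth
condition, for a general class of Gaussian processes that we do not consider.
They use double Skorokhod integrals, Meyer's inequalities, an extension of the
central limit theorem of \cite{NN1}, and separate moment estimates for the
remainder terms. Liu and Tindel \cite{LT} approach the finite-dimensional
distributions of related weighted sums through discrete rough paths. Our proof
uses none of these results.

Several of our ingredients are borrowed. Weighted quadratic variations are
written as a single divergence plus a remainder in \cite{NNP,NY}, for Hurst
parameters above $1/4$. Moment bounds for divergences are used to prove
tightness in \cite{HN,NN2}. Freezing the weights on a fixed coarse grid is the
familiar big block method; see \cite{BNN,LT,NNT}. The weak correlation between a
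midpoint value and the increment around it appears as condition (iv) in
\cite[Section 4]{HN}. What we add is the use of oddness in $Y_k$ to bring all
orders under one elementary estimate.

\section{Preliminaries}

\subsection{Tools for weak convergence}

Throughout, $T>0$ is arbitrary and $N=\lfloor nT/2\rfloor$. Constants $C$ may
depend on $T$, $c$ and $g$, but not on $n$ or on the parameter $m$ of
Section~\ref{S:main}. We write $\|\cdot\|_p$ for the norm of $L^p(P)$, and
$V_n\approx\widetilde V_n$ if $V_n-\widetilde V_n\to0$ uniformly on compacts in
probability (ucp).

The Skorokhod topology has a metric bounded by
$\int_0^\infty e^{-T}(1\wedge\sup_{t\le T}|x(t)-y(t)|)\,dT$, and convergence to
a continuous limit is the same as locally uniform convergence
\cite[Sections 3.5 and 3.10]{EK}. We use two standard criteria for cadlag
processes. First, if $V_n(0)=0$ and
\begin{equation}\label{tight}
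\lim_{\eta\to0}\limsup_{n\to\infty}
P\Bigl(\sup_{s,t\le T,\ |s-t|\le\eta}|V_n(t)-V_n(s)|>\eps\Bigr)=0
\qquad\text{for all $T,\eps>0$,}
\end{equation}
then $\{V_n\}$ is relatively compact and its limit points are continuous
\cite[Proposition VI.3.26]{JS}. Second, suppose that $V_{m,n}\to V^m$ in law as
$n\to\infty$ for each $m$, that $V^m\to V$ in law, and that
\begin{equation}\label{together}
\lim_{m\to\infty}\limsup_{n\to\infty}
P\Bigl(\sup_{t\le T}|V_n(t)-V_{m,n}(t)|>\eps\Bigr)=0
\qquad\text{for all $T,\eps>0$.}
\end{equation}
Then $V_n\to V$ in law \cite[Theorem 3.2]{B}.

\subsection{Covariance estimates}

For $j\in\Z$, let $\gamma_j=2\sqrt{|j|}-\sqrt{|j-1|}-\sqrt{|j+1|}$. Then
$\gamma_0=-2$, $\gamma_j=\gamma_{-j}>0$ for $j\ge1$, and by telescoping,
\begin{equation}\label{tail}
\sum_{j\ge i}\gamma_j=\sqrt i-\sqrt{i-1}\le1,\qquad i\ge1.
\end{equation}
In particular $\sum_{j\ge1}\gamma_j^2\le1$, so we may define $\kappa>0$ by
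\begin{equation}\label{kappa}
\kappa^2=\frac1\pi\sum_{j\in\Z}(-1)^j\gamma_j^2
=\frac4\pi+\frac2\pi\sum_{j\ge1}(-1)^j\gamma_j^2.
\end{equation}
Taking differences in \eqref{rho} gives
\begin{equation}\label{cov}
E[\Delta F_i\Delta F_j]=-(2\pi n)^{-1/2}(\gamma_{i-j}+\gamma_{i+j-1}).
\end{equation}
Set
\[
s_k=t_{2k-1},\qquad
Y_k=\tfrac12(\Delta F_{2k}+\Delta F_{2k-1}),\qquad
Z_k=\tfrac12(\Delta F_{2k}-\Delta F_{2k-1}),
\]
so that
\begin{equation}\label{YZ}
\Delta F_{2k}=Z_k+Y_k,\qquad-\Delta F_{2k-1}=Z_k-Y_k,\qquad
B_n(t)=\frac4\kappa\sum_{k\le nt/2}Y_kZ_k.
\end{equation}

\begin{lemma}\label{L:cov}
For every finite real sequence $(b_j)$ and every $s\in[0,T]$:
\begin{enumerate}
\item[(i)] $E|\sum_jb_j\Delta F_j|^2\le2n^{-1/2}\sum_jb_j^2$, and hence
$E|\sum_kb_kY_k|^2\le n^{-1/2}\sum_kb_k^2$, and likewise for $Z_k$;
\item[(ii)] $\sum_{k\ge1}|E[Y_kZ_k]|\le n^{-1/2}$;
\item[(iii)] $\sum_{k\le N}|E[F(s_k)Y_k]|\le\sqrt T$;
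\item[(iv)] $\sum_{k\le N}|E[F(s)Y_k]|\le\sqrt T$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{tail} and \eqref{cov},
$\sum_j|E[\Delta F_i\Delta F_j]|\le5(2\pi n)^{-1/2}\le2n^{-1/2}$. Together with
$|b_ib_j|\le(b_i^2+b_j^2)/2$, this gives (i). Parts (ii) and (iii) follow by
summing the identities
\begin{align*}
4E[Y_kZ_k]&=(2\pi n)^{-1/2}(\gamma_{4k-3}-\gamma_{4k-1}),\\
2E[F(s_k)Y_k]&=(2\pi n)^{-1/2}\bigl(\sqrt{4k-1}-\sqrt{4k-3}\,\bigr).
\end{align*}
The sum in (iv) is at most half the total variation of $\rho(s,\cdot)$ on
$[0,T]$, and this variation is at most $3(2\pi)^{-1/2}\sqrt T$.
\end{proof}

\subsection{Gaussian integration by parts}

Each of our estimates involves only finitely many values of $F$. By choosing an
orthonormal basis of their span, we write them as linear functions of a standard
normal vector $\omega\in\R^d$. Gradients are taken in $\omega$, so that
$\langle\nabla U,\nabla V\rangle=E[UV]$ when $U$ and $V$ are linear. No constant
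will depend on $d$.

For a scalar or vector-valued $C^2$ function $v$ of $\omega$, put
\[
|v|_*=\bigl(|v|^2+|\nabla v|^2+|\nabla^2v|^2\bigr)^{1/2},\qquad
\|v\|_{*,p}=\bigl\||v|_*\bigr\|_p,
\]
where $|\cdot|^2$ is the sum of the squares of all entries. We call $v$
\emph{regular} if $|v|_*$ has polynomial growth. By the product rule,
$|GH|_*\le C|G|_*|H|_*$ for scalar $G$ and $H$.

The \emph{divergence} of $v:\R^d\to\R^d$ is
$\delta(v)=\sum_\alpha(\omega_\alpha v_\alpha-\partial_\alpha v_\alpha)$. If $v$
is regular, and $G$ is $C^1$ with $G$ and $\nabla G$ of polynomial growth, then
\begin{align}
G\delta(v)&=\delta(Gv)+\langle\nabla G,v\rangle,\label{prod}\\
\partial_\alpha\delta(v)&=v_\alpha+\delta(\partial_\alpha v),\label{comm}\\
E[G\delta(v)]&=E\langle\nabla G,v\rangle.\label{dual}
\end{align}
The first two identities are the product rule, and the third is integration by
parts against the normal density. The next lemma is a weak form of Meyer's
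inequality (see \cite[Section 1.5]{N}), weak enough to have a direct proof. What
matters is that the exponent on the left exceeds $2$.

\begin{lemma}\label{L:div}
If $v:\R^d\to\R^d$ is regular, then $\|\delta(v)\|_3\le2\|v\|_{*,6}$.
\end{lemma}

\begin{proof}
By mollification and dominated convergence, we may assume that $v$ is smooth and
that all its derivatives have polynomial growth. By \eqref{dual}, \eqref{comm}
and \eqref{dual} again,
\[
E\,\delta(v)^2=\sum_\alpha E[v_\alpha\partial_\alpha\delta(v)]
=E|v|^2+\sum_{\alpha,\beta}E[\partial_\beta v_\alpha\,\partial_\alpha v_\beta]
\le E|v|^2+E|\nabla v|^2.
\]
Applying this to each $\partial_\alpha v$ in \eqref{comm}, we get
$\|\nabla\delta(v)\|_2^2\le2\|v\|_{*,2}^2$. Now take $G=\delta(v)|\delta(v)|$ in
\eqref{dual}. By H\"older's inequality,
\[
\|\delta(v)\|_3^3=2E\bigl[|\delta(v)|\langle\nabla\delta(v),v\rangle\bigr]
\le2\|\delta(v)\|_3\|\nabla\delta(v)\|_2\|v\|_6
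\le4\|\delta(v)\|_3\|v\|_{*,6}^2.\qedhere
\]
\end{proof}

\section{A maximal inequality}

We first bound sums of divergences in the directions $\nabla Y_k$.

\begin{lemma}\label{L:max}
Let $G_k$ be regular scalar functions with $\|G_k\|_{*,6}\le K$. Then, for all
integers $i\ge0$ and $M\ge1$,
\[
\biggl\|\max_{l\le M}\Bigl|\sum_{k=i+1}^{i+l}\delta(G_k\nabla Y_k)\Bigr|\biggr\|_3
\le CKn^{-1/4}M^{1/2},
\]
where $C$ is universal.
\end{lemma}

\begin{proof}
For a finite set $J$ of indices, let $v_J=\sum_{k\in J}G_k\nabla Y_k$. The
vectors $\nabla Y_k$ are constant, and Lemma~\ref{L:cov}(i) says that
$|\sum_kb_k\nabla Y_k|^2\le n^{-1/2}\sum_kb_k^2$. Take $b_k$ to be $G_k$ and each
of its first and second partial derivatives, and add the results. This gives
$|v_J|_*^2\le n^{-1/2}\sum_{k\in J}|G_k|_*^2$. By Lemma~\ref{L:div} and the
triangle inequality in $L^3$,
\[
\|\delta(v_J)\|_3\le2Kn^{-1/4}|J|^{1/2}.
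\]
Let $\mathcal J_r$ be the family of blocks $(i+j2^r,i+(j+1)2^r]\cap\Z$, $j\ge0$,
that lie in $(i,i+M]$. It has at most $M2^{-r}$ members. By the binary expansion
of $l$, the set $(i,i+l]\cap\Z$ is a disjoint union of such blocks, at most one
from each $\mathcal J_r$. The norm in the statement is therefore at most
\[
\sum_{2^r\le M}\Bigl(\sum_{J\in\mathcal J_r}\|\delta(v_J)\|_3^3\Bigr)^{1/3}
\le2Kn^{-1/4}M^{1/3}\sum_{2^r\le M}2^{r/6}\le CKn^{-1/4}M^{1/2}.\qedhere
\]
\end{proof}

The odd powers $Y_k$ and $Y_k^3$ are divergences of exactly this form. This
leads to our main estimate.

\begin{prop}\label{P:odd}
Let $p\in\{1,3\}$ and $q\in\{0,1,2,3\}$, and let $A_1,\dots,A_N$ be regular
scalar functions. Then
\[
E\max_{l\le N}\Bigl|\sum_{k\le l}A_kY_k^pZ_k^q\Bigr|
\le Cn^{-(p+q-2)/4}\Bigl(\max_{k\le N}\|A_k\|_{*,12}
+n^{-1/4}\sum_{k\le N}\|\langle\nabla A_k,\nabla Y_k\rangle\|_2\Bigr).
\]
\end{prop}

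\begin{proof}
Put $H_k=1$ if $p=1$, and $H_k=Y_k^2+2EY_k^2$ if $p=3$. In both cases,
\[
\delta(H_k\nabla Y_k)=H_kY_k-\langle\nabla H_k,\nabla Y_k\rangle=Y_k^p.
\]
Hence \eqref{prod}, with $G=A_kZ_k^q$, gives
\begin{equation}\label{key}
A_kY_k^pZ_k^q=\delta(A_kH_kZ_k^q\nabla Y_k)
+H_kZ_k^q\langle\nabla A_k,\nabla Y_k\rangle
+qA_kH_kZ_k^{q-1}E[Y_kZ_k],
\end{equation}
where the last term is absent if $q=0$. The variables $Y_k$ and $Z_k$ are linear,
with variance at most $n^{-1/2}$, so every $L^r$ norm of $|Y_k|_*$ and $|Z_k|_*$,
$r<\infty$, is $O(n^{-1/4})$. It follows that
$\|H_kZ_k^q\|_{*,12}\le Cn^{-(p+q-1)/4}$.

To the first term of \eqref{key} we apply Lemma~\ref{L:max}, with $M=N\le nT$
and $K=Cn^{-(p+q-1)/4}\max_k\|A_k\|_{*,12}$. This produces the first part of the
asserted bound. Summing the absolute values of the second term and using the
Cauchy--Schwarz inequality produces the second part. The third term has $L^1$
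norm at most $Cn^{-(p+q-2)/4}\|A_k\|_2|E[Y_kZ_k]|$, so by Lemma~\ref{L:cov}(ii)
its sum is absorbed in the first part.
\end{proof}

\section{Third and fourth order terms}

In this section we assume, in addition to \eqref{xi} and \eqref{g}, that
\begin{equation}\label{local}
\text{$\xi$ is deterministic and, for some $L$, $g(x,t)=0$ whenever $|x|\ge L$.}
\end{equation}
Write $a_r(s)=g^{(r)}(X(s),s)$. For $r\le6$, these processes are continuous and
bounded by a constant on $[0,T]$. For $r\le4$,
\begin{equation}\label{chain}
\nabla a_r(s)=c\,a_{r+1}(s)\nabla F(s),\qquad
\nabla^2a_r(s)=c^2a_{r+2}(s)\,\nabla F(s)\otimes\nabla F(s).
\end{equation}
Since $|\nabla F(s)|^2=\rho(s,s)$, we have, for $r\le4$ and $s\le T$,
\begin{equation}\label{weights}
|a_r(s)|_*\le C,\qquad
|\langle\nabla a_r(s),\nabla Y_k\rangle|\le C|E[F(s)Y_k]|.
\end{equation}

\begin{theorem}\label{T:expan}
Under \eqref{local},
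\[
I_n^X(g',t)\approx\Phi(t)-2c^2\sum_{k\le nt/2}a_2(s_k)Y_kZ_k.
\]
\end{theorem}

\begin{proof}
Let
\[
R_k(h)=g(X(s_k)+h,s_k)-a_0(s_k)-a_1(s_k)h,\qquad
e_k=R_k(\Delta X_{2k})-R_k(-\Delta X_{2k-1}).
\]
Let $l=\lfloor nt/2\rfloor$, and let $\sigma_n(s)$ be a point of
$\{t_0,t_2,t_4,\dots\}$ nearest to $s$. Then
\begin{align*}
I_n^X(g',t)+\sum_{k\le l}e_k
&=\sum_{k\le l}\bigl\{g(X(t_{2k}),s_k)-g(X(t_{2k-2}),s_k)\bigr\}\\
&=g(X(t_{2l}),t_{2l})-g(X(0),0)-\int_0^{t_{2l}}\partial_tg(X(\sigma_n(s)),s)\,ds.
\end{align*}
By continuity, \eqref{g} and dominated convergence, the last line tends to
$\Phi(t)$ uniformly on $[0,T]$, almost surely. It remains to analyze
$\sum_{k\le l}e_k$.

Since $|R_k'(h)|\le C|h|$, replacing each $\Delta X_j$ by $c\Delta F_j$ in the
definition of $e_k$ changes this sum by at most
\begin{equation}\label{BV}
C\max_{j\le2N}\bigl(|\Delta F_j|+|\Delta\xi_j|\bigr)\sum_{j\le2N}|\Delta\xi_j|,
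\end{equation}
which tends to zero almost surely by \eqref{xi}. After this replacement,
\eqref{YZ} and Taylor's theorem show that the $k$th summand is
\begin{align*}
R_k(cZ_k+cY_k)-R_k(cZ_k-cY_k)
&=2c^2a_2(s_k)Y_kZ_k+c^3a_3(s_k)\bigl(Y_kZ_k^2+\tfrac13Y_k^3\bigr)\\
&\quad+\tfrac13c^4a_4(s_k)\bigl(Y_kZ_k^3+Y_k^3Z_k\bigr)
+O\bigl(|Y_k|^5+|Z_k|^5\bigr).
\end{align*}
The sum over $k\le N$ of the absolute values of the remainders has expectation
$O(n^{-1/4})$. The four monomials of degree three and four are odd in $Y_k$, so
Proposition~\ref{P:odd} applies to them with $A_k=a_{p+q}(s_k)$. By
\eqref{weights} and Lemma~\ref{L:cov}(iii), the factor in parentheses there is
bounded. Since $p+q\ge3$, their maximal partial sums also have expectation
$O(n^{-1/4})$. Only the second order term is left.
\end{proof}

\section{The alternating quadratic variation}

The following theorem is due to Swanson \cite[Proposition 4.7]{S}. We obtain
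relative compactness from Lemma~\ref{L:max}, and we identify the limit by the
classical method of diagonalizing a quadratic form.

\begin{theorem}\label{T:CLT}
Let $B$ be a standard Brownian motion independent of $F$. Then
$(F,B_n)\to(F,B)$ in law in $C[0,\infty)\times D_\R[0,\infty)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:cov}(ii), $\sup_t|EB_n(t)|\to0$. We may therefore replace $B_n$
by
\[
\overline B_n(t)=B_n(t)-EB_n(t)=\frac4\kappa\sum_{k\le nt/2}\delta(Z_k\nabla Y_k).
\]
If $1/n\le\eta\le1$, an interval of length $\eta$ contains at most $2n\eta$ of
the points $t_{2k}$. Lemma~\ref{L:max}, with $K=Cn^{-1/4}$, then gives
\[
E\sup_{s\le t\le s+\eta}|\overline B_n(t)-\overline B_n(s)|^3\le C\eta^{3/2}
\qquad\text{for every $s\ge0$.}
\]
Covering $[0,T]$ by $\lceil T/\eta\rceil$ such intervals bounds the probability
in \eqref{tight} by $C\eps^{-3}\eta^{1/2}$. Thus $\{\overline B_n\}$ is
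relatively compact, with continuous limit points.

We turn to the finite-dimensional distributions. Fix a finite linear combination
$U$ of values of $F$ and a finite linear combination $w$ of indicators
$1_{(0,t]}$; constants may now depend on $w$. With $w_{2k-1}=w_{2k}=w(t_{2k})$,
put
\[
Q_n=\int w\,d\overline B_n
=\frac1\kappa\sum_{j\ge1}(-1)^jw_j\bigl(\Delta F_j^2-E\Delta F_j^2\bigr).
\]
It suffices to show that
$Ee^{\ii(Q_n+U)}\to\exp(-\frac12\int w^2-\frac12EU^2)$.

By Lemma~\ref{L:cov}(i), the matrix with columns $\nabla\Delta F_j$ has squared
operator norm at most $2n^{-1/2}$. The same is true of its transpose, that is,
$\sum_j\Delta F_j^2\le2n^{-1/2}|\omega|^2$. After a rotation of $\omega$, we can
therefore write
\[
Q_n=\sum_\alpha\lambda_\alpha(\omega_\alpha^2-1),\qquad
U=\sum_\alpha\mu_\alpha\omega_\alpha,\qquad
\max_\alpha|\lambda_\alpha|\le Cn^{-1/2}.
\]
Since $EQ_n^2=2\sum\lambda_\alpha^2$ and $EU^2=\sum\mu_\alpha^2$,
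\begin{align*}
Ee^{\ii(Q_n+U)}
&=\exp\sum_\alpha\Bigl(-\ii\lambda_\alpha-\tfrac12\log(1-2\ii\lambda_\alpha)
-\frac{\mu_\alpha^2}{2(1-2\ii\lambda_\alpha)}\Bigr)\\
&=\exp\Bigl(-\tfrac12\bigl(EQ_n^2+EU^2\bigr)\bigl(1+O(n^{-1/2})\bigr)\Bigr).
\end{align*}
Finally, $\operatorname{Cov}(\Delta F_i^2,\Delta F_j^2)=2(E[\Delta F_i\Delta F_j])^2$,
so \eqref{cov} gives
\[
EQ_n^2=\frac1{\pi\kappa^2n}\sum_{i,j\ge1}(-1)^{i-j}w_iw_j
(\gamma_{i-j}+\gamma_{i+j-1})^2.
\]
By \eqref{tail}, deleting $\gamma_{i+j-1}$ changes this by at most
$Cn^{-1}\sum_{i\le Cn}(\sqrt i-\sqrt{i-1})=O(n^{-1/2})$. What remains is
\[
\frac1{\pi\kappa^2}\sum_{r\in\Z}(-1)^r\gamma_r^2\cdot
\frac1n\sum_{j\ge1}w_jw_{j+|r|}.
\]
The inner average is bounded and tends to $\int w^2$ for each $r$. By dominated
convergence and \eqref{kappa}, $EQ_n^2\to\int w^2$.
\end{proof}

\section{Convergence to the It\^o integral}\label{S:main}

It remains to freeze the weights $a_2(s_k)$ on a grid that does not depend on
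$n$. For a positive integer $m$ and a cadlag process $V$, let $\tau_i=i/m$ and
\[
S_m(V,t)=\sum_{i\ge0}g''(X(\tau_i),\tau_i)
\bigl(V(\tau_{i+1}\wedge t)-V(\tau_i\wedge t)\bigr).
\]

\begin{lemma}\label{L:freeze}
Assume \eqref{xi} and \eqref{g}. For all $T,\eps>0$,
\[
\lim_{m\to\infty}\limsup_{n\to\infty}
P\Bigl(\sup_{t\le T}\Bigl|I_n^X(g',t)-\Phi(t)
+\frac{\kappa c^2}2S_m(B_n,t)\Bigr|>\eps\Bigr)=0.
\]
\end{lemma}

\begin{proof}
Since $\xi$ is independent of $F$, we can condition on $\xi$ and apply the reverse
Fatou lemma, in $n$ and then in $m$. We may thus take $\xi$ to be deterministic.
Multiplying $g$ by a smooth cutoff in $x$ that equals $1$ on $[-L,L]$ changes
nothing on the event $\{\sup_{t\le T}|X(t)|<L\}$, whose probability tends to $1$
as $L\to\infty$. So we may assume \eqref{local}.

Let $\theta_k$ be the largest $\tau_i$ strictly less than $t_{2k}$, and put
$A_k=a_2(s_k)-a_2(\theta_k)$. By \eqref{YZ},
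$\kappa S_m(B_n,t)=4\sum_{k\le nt/2}a_2(\theta_k)Y_kZ_k$. Hence, by
Theorem~\ref{T:expan},
\[
I_n^X(g',t)-\Phi(t)+\frac{\kappa c^2}2S_m(B_n,t)
\approx-2c^2\sum_{k\le nt/2}A_kY_kZ_k.
\]
We estimate the right side by Proposition~\ref{P:odd} with $p=q=1$. For $k\le N$,
the points $\theta_k$ take at most $mT+1$ values, all in $[0,T]$. By
\eqref{weights} and Lemma~\ref{L:cov}(iii) and (iv),
\[
\sum_{k\le N}\|\langle\nabla A_k,\nabla Y_k\rangle\|_2\le Cm.
\]
If $n\ge m$, then $|s_k-\theta_k|\le1/m$. Since
$|\nabla F(s)-\nabla F(t)|=\|F(s)-F(t)\|_2$, it follows from \eqref{chain} that
$|A_k|_*\le C\Omega_m$, where
\[
\Omega_m=\sup_{s,t\le T,\ |s-t|\le1/m}
\Bigl(\|F(s)-F(t)\|_2+\sum_{r=2}^4|a_r(s)-a_r(t)|\Bigr).
\]
Consequently,
\[
E\max_{l\le N}\Bigl|\sum_{k\le l}A_kY_kZ_k\Bigr|
\le C\bigl(\|\Omega_m\|_{12}+mn^{-1/4}\bigr).
\]
The variables $\Omega_m$ are uniformly bounded and, by continuity, tend to zero
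almost surely. Let $n\to\infty$ and then $m\to\infty$.
\end{proof}

We can now prove the change of variable formula.

\begin{theorem}\label{T:main}
Let $X=cF+\xi$, where $c\in\R$ and $\xi$ satisfies \eqref{xi}. Let $g$ satisfy
\eqref{g}, and let $B$ be a standard Brownian motion independent of $(F,\xi)$.
Define
\[
I(t)=g(X(t),t)-g(X(0),0)-\int_0^t\partial_tg(X(s),s)\,ds
-\frac{\kappa c^2}2\int_0^tg''(X(s),s)\,dB(s).
\]
Then $(F,\xi,B_n,I_n^X(g',\cdot))\to(F,\xi,B,I)$ in law in $D_{\R^4}[0,\infty)$.
\end{theorem}

\begin{remark}
Lemma~\ref{L:freeze} is an approximation in probability, and $B_n$ depends only on
$F$. The proof below therefore applies to finitely many triples $(g,c,\xi)$ at
once, provided the processes $\xi$ are jointly independent of $F$, and the same
$B$ appears in all the limits. Also, the alternating quadratic variation
$\sum_{k\le nt/2}(\Delta X_{2k}^2-\Delta X_{2k-1}^2)$ differs from
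$\kappa c^2B_n(t)$ on $[0,T]$ by at most \eqref{BV}. It therefore converges to
$\kappa c^2B$, jointly with the processes in the theorem.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Theorem~\ref{T:CLT} and independence, $(F,\xi,B_n)\to(F,\xi,B)$ in law in
$C[0,\infty)^2\times D_\R[0,\infty)$. Consider the measurable map from this space
to $D_{\R^4}[0,\infty)$ defined path by path by
\[
\Psi_m(F,\xi,V)=\Bigl(F,\ \xi,\ V,\ \Phi-\frac{\kappa c^2}2S_m(V,\cdot)\Bigr).
\]
On bounded time intervals $S_m$ is a finite sum, and the integral in $\Phi$ is
handled by \eqref{g} and dominated convergence. So $\Psi_m$ preserves locally
uniform convergence, and is thus continuous at every point where $V$ is
continuous. Hence $\Psi_m(F,\xi,B_n)\to\Psi_m(F,\xi,B)$ in law for each $m$.

Next, $B$ is a Brownian motion in the filtration
$\sigma(F,\xi)\vee\sigma(B(s):s\le t)$, and $S_m(B,\cdot)$ is the It\^o integral of
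an adapted step process. As $m\to\infty$, these step processes converge ucp to
$g''(X(\cdot),\cdot)$. It follows that $\Psi_m(F,\xi,B)\to(F,\xi,B,I)$ ucp.
Finally, Lemma~\ref{L:freeze} is condition \eqref{together} for
$V_n=(F,\xi,B_n,I_n^X(g',\cdot))$ and $V_{m,n}=\Psi_m(F,\xi,B_n)$.
\end{proof}

We close with an example that uses the weaker hypothesis on $\xi$.

\begin{example}
Let $\beta$ be a standard Brownian motion independent of $F$. Lei and Nualart
\cite{LN} showed that
\[
\xi(t)=(16\pi)^{-1/4}\int_0^\infty(1-e^{-st})s^{-3/4}\,d\beta(s)
\]
has a version that is absolutely continuous on every $[0,T]$, and that
$X=(\pi/2)^{1/4}F+\xi$ is fractional Brownian motion with Hurst parameter $1/4$.
Because $\xi'$ is unbounded near zero, \cite[Example 6.8]{BS} treats this process
on $[\eps,\infty)$. Theorem~\ref{T:main} applies to it directly on $[0,\infty)$.
For time-independent $g\in C^9$ satisfying a growth condition, this convergence
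on $[0,\infty)$ was obtained in \cite{HN}.
\end{example}

\end{document}
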